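\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\wto}{\rightharpoonup}

\title{A short construction of generalised supersolutions\\ with mass control for systems with taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Zhigun's theorem that parabolic-parabolic chemotaxis systems with an arbitrary continuous sensitivity have global generalised supersolutions with mass control, for integrable initial data and in every dimension. Neither the data nor the sensitivity are smoothed, and no strong or pointwise convergence of gradients is needed. The limit procedure rests on two elementary lemmas, one on balance laws and one on quadratic forms. It is also shown that smooth supersolutions are classical solutions.
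\end{abstract}

\section{Introduction}
The Keller-Segel model \cite{KS} describes cells of density $u$ which produce a chemical of concentration $v$ and move along its gradient. We consider it in the general form
\begin{subequations}\label{KS}
\begin{alignat}{2}
 &\partial_tu=\nabla\cdot(\nabla u-c(u,v)\nabla v)\quad&&\text{in }\R^+\times\Omega,\\
 &\partial_tv=\Delta v-v+u&&\text{in }\R^+\times\Omega,\\
 &\partial_\nu u=\partial_\nu v=0&&\text{on }\R^+\times\partial\Omega,\\
 &u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&&\text{in }\Omega.
\end{alignat}
\end{subequations}
Here $\Omega\subset\R^N$, $N\in\N$, is a smooth bounded domain with outer unit normal $\nu$, and $c(u,v)=\chi(u,v)u$ for a continuous function $\chi$.

Already for constant $\chi>0$, classical solutions can blow up in finite time \cite{W13}. For planar parabolic-elliptic variants they have been continued as measures \cite{DS,LSV}. Another approach is to ask only for an inequality for a nonlinear function of the solution, together with a control of the total mass. It was used for chemotaxis systems by Winkler \cite{W15}, and with functions of both components by Lankeit and Winkler \cite{LW} and by Zhigun \cite{ZLog}. In \cite{Z}, Zhigun adapted it to \eqref{KS} and proved that a global generalised supersolution exists for every continuous $\chi$ and all nonnegative nontrivial integrable data. She also proved that a smooth supersolution is a classical solution.

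We know of no proof of the existence theorem other than that in \cite{Z}. It starts from classical solutions of smoothed systems, supplied by Amann's theory \cite{Amann}. It then uses the strong compactness of $\nabla v$ for the heat equation with $L^1$ data \cite{BP} to make these gradients converge almost everywhere, and splits the dissipation into a square and a remainder, whose limits are taken by different arguments. Fuest \cite{Fuest} has shortened related existence proofs by means of a strong convergence theorem for weighted gradients. That theorem assumes weak $L^1$ convergence of the source of the second equation, which is not available here because $u$ may concentrate.

The proof below is simpler than the original one in three respects.
\begin{enumerate}[(1)]
\item \emph{Nothing is smoothed.} We cut off $c$ and the data at a large level and apply Schauder's theorem in $L^2$. The supersolution inequality does not see the cut-off of $c$, so the approximations satisfy it as an equality, with the true coefficient. No parabolic regularity theory for systems is needed, and there are no approximate coefficients to follow through the limit.
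\item \emph{Gradients need only converge weakly.} We keep the dissipation in one piece, as a positive quadratic form in both gradients, and bound it from below by its tangent. This one inequality replaces the strong compactness theorem, the pointwise convergence of gradients and the splitting.
\item \emph{Both equations are treated by one lemma.} The signal and the coupled quantity each obey a balance law with a source bounded in $L^1$. This yields their compactness and both boundary conditions. A single diagonal extraction then gives the convergence of $u$.
\end{enumerate}

Several ideas are taken from \cite{Z}: the solution concept, the coupled quantity and its dissipation estimate, the recovery of $u$ from that quantity, the description of the lost mass by a measure, and the Gronwall argument for smooth supersolutions. We prove everything that we use from there. The tangent inequality is the classical argument for lower semicontinuity of convex integrals (see \cite{Ioffe} for the general theory), and a convex dissipation with constant coefficients already appears in \cite{ZLog}. Bounding the density by switching off taxis goes back at least to \cite{HP} and is also used in \cite{Z}.

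Section~\ref{SecPre} lists the standard results that we need and proves the two lemmas. Section~\ref{SecSol} contains the solution concept and the two theorems. The truncated problems are studied in Section~\ref{SecApp}. Existence is proved in Section~\ref{SecEx}, and consistency with classical solutions in Section~\ref{SecCl}.

\section{Preliminaries}\label{SecPre}
\begin{notation}
We write $\R^+=(0,\infty)$, $\R_0^+=[0,\infty)$ and $\Omega_T=(0,T)\times\Omega$, and $\iint$ is the integral over $\R^+\times\Omega$. \emph{Test functions} are $\psi\in C^1_0(\R_0^+)$ and $\varphi\in C^1(\Ob)$; thus $\psi$ has compact support, but $\psi(0)$ need not vanish. The weak form of $\partial_tw-\nabla\cdot J$, with initial value $w_0$ and no flux through the boundary, is
\[
 \cL[w,w_0,J](\psi,\varphi):=-\iint w\,\psi'\varphi-\psi(0)\int_\Omega w_0\varphi+\iint\psi\,J\cdot\nabla\varphi .
\]
Constants $C$ may change from line to line but never depend on the index $k$ of a sequence. We fix an exponent
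\[
 1<p<\tfrac{N+2}{N+1},\qquad\text{so that}\qquad p<2\quad\text{and}\quad p':=\tfrac p{p-1}>N .
\]
\end{notation}

\subsection{Functional spaces and standard results}
Let $\cM(\Ob)=C(\Ob)^*$ be the space of Radon measures on $\Ob$ and $\cM_+(\Ob)$ its positive cone. The space $L^\infty_{w-*}(\R^+;\cM(\Ob))$ of essentially bounded weak-$*$ measurable maps is the dual of the separable space $L^1(\R^+;C(\Ob))$ \cite[Section 8.18]{Edwards}. Its bounded sequences therefore have weak-$*$ convergent subsequences. Apart from this and Schauder's fixed point theorem, we use three results.
\begin{enumerate}[(A)]
\item \emph{Linear equations} \cite[Chapter XVIII]{DL}. Let
\[
 W_T:=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)\subset C([0,T];L^2(\Omega)).
\]
For $\omega\in\{0,1\}$, $y_0\in L^2(\Omega)$ and $f,g\in L^2(\Omega_T)$, with $g$ vector-valued, there is a unique $y\in W_T$ such that $y(0)=y_0$ and, for a.a.\ $t$,
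\[
 \langle\partial_ty,\eta\rangle+\int_\Omega(\nabla y-g)\cdot\nabla\eta+\omega\int_\Omega y\eta=\int_\Omega f\eta
 \qquad\text{for all }\eta\in H^1(\Omega).
\]
The map $(y_0,f,g)\mapsto y$ is linear and bounded. For $g=0$ it is given by Duhamel's formula. Since $C^1([0,T];H^1(\Omega))$ is dense in $W_T$, the chain rule holds: if $y\in (W_T)^d$ and $G\in C^2(\R^d)$ has bounded second derivatives, then $\int_\Omega G(y)\varphi$ is absolutely continuous in $t$, with derivative $\sum_i\langle\partial_ty_i,\partial_iG(y)\varphi\rangle$.

\item \emph{The Aubin-Lions lemma} \cite[Corollary 4]{Simon}. Let $E_0\subset E\subset E_1$ be Banach spaces, the first embedding being compact, and let $1\le q<\infty$. A bounded subset of $L^q(0,T;E_0)$ whose time derivatives are bounded in $L^1(0,T;E_1)$ is precompact in $L^q(0,T;E)$.

\item \emph{The Neumann heat semigroup.} By \cite[Lemma 1.3]{W10},
\[
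 \|e^{t\Delta}f\|_{W^{1,p}(\Omega)}\le C(T)\,t^{-\theta}\|f\|_{L^1(\Omega)}\quad\text{for }0<t\le T,
 \qquad\theta:=\tfrac12+\tfrac N2\big(1-\tfrac1p\big).
\]
Our choice of $p$ means that $\theta p<1$. If $f$ is bounded and $0\le f\not\equiv0$, then $e^{t\Delta}f$ is continuous and, by the strong maximum principle, positive on $\R^+\times\Ob$.
\end{enumerate}

\subsection{Divergence-measure fields and balance laws}
We use the conventions of \cite[Section 2.2]{Z}, which are based on \cite{CF}. The space $\DM^p(\Omega)$ consists of the fields $H\in L^p(\Omega)^N$ with $\nabla\cdot H\in\cM(\Ob)$. The normal trace $H\cdot\nu|_{\partial\Omega}\in W^{-1/p,p}(\partial\Omega)$ acts on the trace of $\varphi\in W^{1,p'}(\Omega)\subset C(\Ob)$ as $\int_\Omega H\cdot\nabla\varphi+\int_{\Ob}\varphi\,d(\nabla\cdot H)$. Since $C^1(\Ob)$ is dense in $W^{1,p'}(\Omega)$, the statement that $H\in\DM^p(\Omega)$ and $H\cdot\nu|_{\partial\Omega}=0$ means that, for some $\lambda=\nabla\cdot H\in\cM(\Ob)$,
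\begin{equation}\label{trace}
 \int_\Omega H\cdot\nabla\varphi+\int_{\Ob}\varphi\,d\lambda=0\qquad\text{for all }\varphi\in C^1(\Ob).
\end{equation}
Note that $\lambda$ is a measure on the closed set $\Ob$. Here, exactly as in \cite{Z}, it arises as a weak-$*$ limit in $\cM(\Ob)$, and it is not asserted to vanish on $\partial\Omega$.

\begin{lemma}[Balance laws]\label{LemBal}
Let $(w_k)$, $(w_{k0})$, $(J_k)$ and $(f_k)$ be bounded in $L^p(0,T;W^{1,p}(\Omega))$, $L^1(\Omega)$, $L^p(\Omega_T)^N$ and $L^1(\Omega_T)$, respectively. Suppose that
\begin{equation}\label{bal}
 \cL[w_k,w_{k0},J_k](\psi,\varphi)=\iint f_k\psi\varphi
\end{equation}
for all test functions with $\operatorname{supp}\psi\subset[0,T)$. Then $(w_k)$ is precompact in $L^p(\Omega_T)$. If $J_k\wto J$ in $L^p(\Omega_T)^N$, then for each such $\psi$ the field $H=\int_0^T\psi J\,dt$ belongs to $\DM^p(\Omega)$ and has zero normal trace.
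\end{lemma}
\begin{proof}
Since $H^{N+1}(\Omega)\subset C^1(\Ob)$, \eqref{bal} bounds $\partial_tw_k$ in $L^1(0,T;H^{N+1}(\Omega)^*)$, and (B) gives precompactness. For fixed $\psi$, \eqref{bal} says that \eqref{trace} holds for $H_k=\int_0^T\psi J_k\,dt$ and
\[
 \lambda_k=-\Big(\psi(0)w_{k0}+\int_0^T(\psi'w_k+\psi f_k)\,dt\Big)dx .
\]
These measures are bounded, so a subsequence converges weakly-$*$ in $\cM(\Ob)$. As $H_k\wto H$, identity \eqref{trace} passes to the limit.
\end{proof}

\subsection{Quadratic forms with variable coefficients}
\begin{lemma}\label{LemQ}
Let $Z_k\wto Z$ in $L^2(\Omega_T)^d$, and let $A_k$ be uniformly bounded measurable matrix fields with $A_k\to A$ a.e. Then $A_kZ_k\wto AZ$ in $L^2$. If the $A_k$ are symmetric and positive semidefinite, then also
\[
 \liminf_{k\to\infty}\int_{\Omega_T}Z_k\cdot A_kZ_k\ge\int_{\Omega_T}Z\cdot AZ .
\]
\end{lemma}
\begin{proof}
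By dominated convergence, $A_k^\top\eta\to A^\top\eta$ strongly in $L^2$ for each $\eta\in L^2$. This proves the first claim. For the second, expand $(Z_k-Z)\cdot A_k(Z_k-Z)\ge0$ to get
\[
 Z_k\cdot A_kZ_k\ge 2Z_k\cdot A_kZ-Z\cdot A_kZ,
\]
integrate, and use that $A_kZ\to AZ$ strongly.
\end{proof}

\section{Generalised supersolutions to (\ref{KS})}\label{SecSol}
Our standing assumptions are
\begin{equation}\label{ass}
 c(u,v)=\chi(u,v)u,\qquad \chi\in C(\R_0^+\times\R_0^+),\qquad
 0\le u_0,v_0\in L^1(\Omega),\qquad u_0,v_0\not\equiv0 .
\end{equation}
Given $a,b>2$, $n,l\in\N$ and $M\ge0$, put $\ub=(n-u)_+$ and $\vb=(l-v)_+$. With $c=c(u,v)$, define the following functions of $(u,v)\in\R_0^+\times\R_0^+$:
\begin{align*}
 F&:=(M+\ub^a)\vb^b,&
 R&:=b(M+\ub^a)\vb^{b-1}(u-v),\\
 \alpha&:=\tfrac{4(a-1)}a,&
 \beta&:=\tfrac4b\,\ub^{\frac a2-1}\big(2b\ub-(a-1)c\vb\big),\\
 \kappa&:=M+\ub^a-\tfrac ab\,c\,\ub^{a-1}\vb,&
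 \gamma&:=\tfrac4b\big((b-1)(M+\ub^a)-ac\,\ub^{a-1}\vb\big).
\end{align*}
They are continuous. The coefficient $c$ always comes with positive powers of both $\ub$ and $\vb$, so only its values on $[0,n]\times[0,l]$ matter. Hence
\begin{equation}\label{bdd}
 F,\beta,\gamma,\kappa\ \text{ are bounded},\qquad -C\le R\le C(1+u).
\end{equation}
For functions $u,v$ of $(t,x)$, the dissipation $D$ and the flux $J$ are defined by
\begin{align}
 X&:=\nabla\big(\ub^{\frac a2}\vb^{\frac b2}\big)-\ub^{\frac a2}\nabla\vb^{\frac b2},\qquad Y:=\nabla\vb^{\frac b2},\label{XY}\\
 D&:=\alpha|X|^2+\beta X\cdot Y+\gamma|Y|^2,\label{D}\\
 J&:=\nabla(\ub^a\vb^b)-\ub^a\nabla\vb^b+\kappa\nabla\vb^b=2\vb^{\frac b2}\big(\ub^{\frac a2}X+\kappa Y\big).\label{J}
\end{align}
In this notation the solution concept of \cite{Z} reads as follows.

\begin{definition}[Generalised supersolution]\label{Def}
A measurable pair $(u,v):\R_0^+\times\Ob\to\R_0^+\times\R^+$ is a \emph{generalised supersolution} to \eqref{KS} if there are $\mu\in L^\infty_{w-*}(\R^+;\cM_+(\Ob))$, numbers $a,b>2$ and a function $M:\N\times\N\to\R_0^+$ such that, for all $n,l\in\N$ and with $M=M(n,l)$:
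\begin{enumerate}[(i)]
\item $u\in L^\infty(\R^+;L^1(\Omega))$, $v\in L^1_{loc}(\R_0^+;W^{1,1}(\Omega))$ and $v^{-1}\in L^\infty_{loc}(\R^+\times\Ob)$;
\item $\ub^{a/2}\vb^{b/2}$ and $\vb^{b/2}$, and hence their squares, belong to $L^2_{loc}(\R_0^+;H^1(\Omega))$;
\item for some $q\in(1,\frac N{N-1})$ and all $\psi\in C_0^1(\R_0^+)$, the fields $\int_0^\infty\psi J\,dt$ and $\int_0^\infty\psi\nabla v\,dt$ belong to $\DM^q(\Omega)$;
\item for all nonnegative test functions,
\begin{equation}\label{superu}
 \cL[F(u,v),F(u_0,v_0),J](\psi,\varphi)+\iint\big(D+R(u,v)\big)\psi\varphi\le0;
\end{equation}
\item for all test functions,
\begin{equation}\label{superv}
 \cL[v,v_0,\nabla v](\psi,\varphi)=\iint(u-v)\psi\varphi+\int_0^\infty\psi\int_{\Ob}\varphi\,d\mu(t)\,dt,
\end{equation}
and
\begin{equation}\label{mass}
 \|u(t)\|_{L^1(\Omega)}+\mu(t)(\Ob)=\|u_0\|_{L^1(\Omega)}\qquad\text{for a.a.\ }t>0;
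\end{equation}
\item the fields in (iii) have zero normal trace.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (ii) is stated in \cite{Z} for the squares only. We include the half powers because their gradients occur in $D$. We have also restored the factor $\varphi$ in the initial term of \eqref{superu}, which is missing from the definition in \cite{Z} by a misprint and is present in the proof there.
\end{remark}

The admissible range of $M$ is the same as in \cite{Z}. Put
\[
 S:=\frac{(a-1)^2}{b^2}c^2\ub^{a-2}\vb^2+4\frac{a+b-1}{ab}\ub^a,\qquad
 M_*(n,l):=\frac{ab}{4(a-1)(b-1)}\max_{[0,n]\times[0,l]}S .
\]

\begin{theorem}[Existence]\label{ThEx}
Under assumptions \eqref{ass}, system \eqref{KS} has a generalised supersolution. Moreover, one triple $(u,v,\mu)$ satisfies \textup{(i)--(vi)} for all $a,b>2$ and all $M>M_*$.
\end{theorem}

\begin{theorem}[Classical solutions]\label{ThCl}
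Assume in addition that $\chi\in C^1(\R_0^+\times\R_0^+)$. If $0<T\le\infty$ and $(u,v)$ is a generalised supersolution with $u,v\in C([0,T)\times\Ob)\cap C^{1,2}((0,T)\times\Ob)$, then it solves \eqref{KS} classically in $[0,T)\times\Ob$.
\end{theorem}

\section{Truncated problems for (\ref{KS})}\label{SecApp}
For $k\in\N$ and $s,r\in\R$ let
\[
 \tau_k(s):=\min\{s_+,k\},\qquad c_k(s,r):=\tau_1(k+1-s)\,c\big(s_+,\tau_k(r)\big).
\]
The function $c_k$ is bounded and continuous on $\R^2$. It equals $c$ on $[0,k]^2$ and vanishes unless $0<s<k+1$. We consider, in the sense of (A), the no-flux problem
\begin{subequations}\label{KSk}
\begin{alignat}{2}
 &\partial_tu_k=\nabla\cdot(\nabla u_k-c_k(u_k,v_k)\nabla v_k),\qquad&&u_k(0)=u_{k0}:=\tau_k(u_0),\label{uk}\\
 &\partial_tv_k=\Delta v_k-v_k+u_k,&&v_k(0)=v_{k0}:=\tau_k(v_0),\label{vk}
\end{alignat}
\end{subequations}
on the time interval $(0,k)$.

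\subsection{Solvability and basic properties}
\begin{lemma}\label{LemApp}
Problem \eqref{KSk} has a nonnegative solution $u_k,v_k\in W_k$. For $0<t\le k$,
\begin{equation}\label{basic}
 \|u_k(t)\|_{L^1(\Omega)}=\|u_{k0}\|_{L^1(\Omega)},\qquad v_k(t)\ge e^{-t}e^{t\Delta}\tau_1(v_0).
\end{equation}
For each $T>0$, the sequence $(v_k)_{k\ge T}$ is bounded in $L^p(0,T;W^{1,p}(\Omega))$.
\end{lemma}
\begin{proof}
Given $w\in L^2(\Omega_k)$, use (A) to solve first $\partial_tv=\Delta v-v+\tau_{k+1}(w)$ and then $\partial_tu=\nabla\cdot(\nabla u-c_k(w,v)\nabla v)$, with the data of \eqref{KSk}. Since $\tau_{k+1}$ and $c_k$ are bounded and continuous, (A) and dominated convergence show that $w\mapsto u$ is continuous in $L^2(\Omega_k)$ and that its range is bounded in $W_k$. By (B) the range is precompact in $L^2(\Omega_k)$, so Schauder's theorem gives a fixed point $u_k$. Let $v_k$ be the corresponding $v$.

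Take $G\in C^2(\R)$ with $G=0$ on $[0,k+1]$ and $G''=\min\{1,\operatorname{dist}(\cdot,[0,k+1])\}$. Since $G''(s)c_k(s,r)\equiv0$, the chain rule gives
\[
 \frac d{dt}\int_\Omega G(u_k)=-\int_\Omega G''(u_k)|\nabla u_k|^2\le0 .
\]
As $G(u_{k0})=0$ and $G>0$ outside $[0,k+1]$, we have $0\le u_k\le k+1$. Hence $\tau_{k+1}(u_k)=u_k$, and \eqref{KSk} holds. Testing \eqref{uk} with $1$ gives the mass identity. Finally,
\[
 v_k(t)=e^{-t}e^{t\Delta}v_{k0}+\int_0^te^{-(t-s)}e^{(t-s)\Delta}u_k(s)\,ds .
\]
This implies the lower bound in \eqref{basic}. By (C) and the mass identity it also implies $\|v_k(t)\|_{W^{1,p}(\Omega)}\le C(T)t^{-\theta}$ on $(0,T)$, and $\theta p<1$.
\end{proof}

We extend $u_k$ and $v_k$ by zero for $t>k$. For test functions with $\operatorname{supp}\psi\subset[0,k)$, equation \eqref{vk} gives
\begin{equation}\label{balv}
 \cL[v_k,v_{k0},\nabla v_k](\psi,\varphi)=\iint(u_k-v_k)\psi\varphi .
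\end{equation}

\subsection{A balance law for the coupled quantity}
Fix $a,b>2$, $n,l\in\N$ and $M\ge0$. The function $F$ is of class $C^2$, with
\[
 F_u=-a\ub^{a-1}\vb^b,\qquad F_v=-b(M+\ub^a)\vb^{b-1}.
\]
For nonnegative $u,v\in H^1(\Omega)$ we have $X=-\frac a2\ub^{\frac a2-1}\vb^{\frac b2}\nabla u$ and $Y=-\frac b2\vb^{\frac b2-1}\nabla v$. The three terms of \eqref{D} are therefore
\[
 F_{uu}|\nabla u|^2,\qquad(2F_{uv}-cF_{uu})\nabla u\cdot\nabla v,\qquad(F_{vv}-cF_{uv})|\nabla v|^2 .
\]
Together with \eqref{J} and the definition of $R$, this shows that
\begin{equation}\label{alg}
\begin{gathered}
 D=(\nabla u-c\nabla v)\cdot\nabla F_u(u,v)+\nabla v\cdot\nabla F_v(u,v),\\
 J=F_u\,(\nabla u-c\nabla v)+F_v\nabla v,\qquad R=-F_v\,(u-v).
\end{gathered}
\end{equation}

Let $X_k,Y_k,D_k,J_k,R_k$ denote these quantities for $(u_k,v_k)$, \emph{formed with the original coefficient $c$}. Test \eqref{uk} with $F_u(u_k,v_k)\varphi$ and \eqref{vk} with $F_v(u_k,v_k)\varphi$, and add. The chain rule in (A) applies, since $F$ may be cut off outside $\R_0^+\times\R_0^+$. If $k\ge\max\{n,l\}$, then $c_k=c$ wherever $F_u$, $F_{uu}$ or $F_{uv}$ is nonzero. Hence \eqref{alg} gives
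\begin{equation}\label{key}
 \frac d{dt}\int_\Omega F(u_k,v_k)\varphi+\int_\Omega J_k\cdot\nabla\varphi+\int_\Omega(D_k+R_k)\varphi=0 .
\end{equation}
For $\operatorname{supp}\psi\subset[0,k)$ it follows that
\begin{equation}\label{balF}
 \cL[F(u_k,v_k),F(u_{k0},v_{k0}),J_k](\psi,\varphi)+\iint(D_k+R_k)\psi\varphi=0 .
\end{equation}

\subsection{Uniform estimates}
Now let $M>M_*(n,l)$. In the discriminant of \eqref{D} the terms linear in $c$ cancel, and
\[
 4\alpha\gamma-\beta^2=64\frac{(a-1)(b-1)}{ab}M-16S\ge64\frac{(a-1)(b-1)}{ab}(M-M_*)>0 .
\]
Here we used that the supremum of $S$ over $\R_0^+\times\R_0^+$ is attained in $[0,n]\times[0,l]$. Since $\alpha>0$ is constant and $\beta,\gamma$ are bounded, the form \eqref{D} is uniformly positive definite: for some $\delta>0$,
\begin{equation}\label{coer}
 D\ge\delta(|X|^2+|Y|^2).
\end{equation}
Let $T>0$ and $k\ge\max\{n,l,T\}$. By \eqref{bdd} and \eqref{basic}, $R_k$ is bounded in $L^1(\Omega_T)$. Integrating \eqref{key} with $\varphi=1$ over $(0,T)$, and recalling that $F$ is bounded, we find that $\int_{\Omega_T}D_k\le C$. With \eqref{coer} and \eqref{XY}--\eqref{J} this gives
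\begin{equation}\label{est}
\begin{aligned}
 &D_k,\ R_k&&\text{are bounded in }L^1(\Omega_T),\\
 &X_k,\ Y_k,\ J_k&&\text{are bounded in }L^2(\Omega_T)^N,\\
 &\ub_k^{a/2}\vb_k^{b/2},\ \vb_k^{b/2},\ F(u_k,v_k)&&\text{are bounded in }L^2(0,T;H^1(\Omega)).
\end{aligned}
\end{equation}
By \eqref{est} and Lemma~\ref{LemApp}, both \eqref{balv} and \eqref{balF} satisfy the hypotheses of Lemma~\ref{LemBal}.

\section{Construction of a generalised supersolution: proof of Theorem~\ref{ThEx}}\label{SecEx}
\subsection{Almost everywhere convergence}
For $j\in\N$ let $F_j$ be the function $F$ with $a=b=3$, $n=l=j$ and $M=M_j:=M_*(j,j)+1$. By Lemma~\ref{LemBal} and a diagonal extraction there is a subsequence, not relabelled, along which $v_k$ and $F_j(u_k,v_k)$ converge in $L^p(\Omega_j)$ and a.e.\ in $\Omega_j$ for every $j$. Let $v$ be the limit of $v_k$. By Lemma~\ref{LemApp},
\begin{equation}\label{convv}
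 v_k\wto v\quad\text{in }L^p(0,T;W^{1,p}(\Omega))\text{ for all }T>0,\qquad v\ge e^{-t}e^{t\Delta}\tau_1(v_0).
\end{equation}
At almost every $(t,x)$, and for every integer $j>\max\{t,v(t,x)\}$, the sequence
\[
 (j-u_k)_+^3=\frac{F_j(u_k,v_k)}{(j-v_k)^3}-M_j\qquad(k\text{ large})
\]
converges. Thus $\min\{u_k,j\}$ converges for all large $j$, which means that $u_k$ has a limit $u\in[0,\infty]$. Fatou's lemma and \eqref{basic} give $\|u(t)\|_{L^1(\Omega)}\le\|u_0\|_{L^1(\Omega)}$ for a.a.\ $t$. In particular, $u$ is finite a.e. After a change on a null set, $(u,v)$ takes values in $\R_0^+\times\R^+$, and (i) follows from \eqref{convv} and (C).

\subsection{The measure $\mu$}
Along a further subsequence, $u_k\,dx$ converges weakly-$*$ to some $\rho$ in $L^\infty_{w-*}(\R^+;\cM(\Ob))$. By \eqref{basic}, $\rho(t)(\Ob)=\|u_0\|_{L^1(\Omega)}$ for a.a.\ $t$. Hence
\[
 \mu(t):=\rho(t)-u(t)\,dx
\]
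satisfies \eqref{mass}. Fatou's lemma gives $\int_0^\infty\psi\int_{\Ob}\varphi\,d\mu(t)\,dt\ge0$ for nonnegative test functions. Letting $\varphi$ range over a countable set that is dense among the nonnegative functions in $C(\Ob)$, we see that $\mu(t)\ge0$ for a.a.\ $t$. Passing to the limit in \eqref{balv} by means of \eqref{convv} gives \eqref{superv}. This proves (v).

\subsection{The inequality and the boundary conditions}
The triple $(u,v,\mu)$ is now fixed. Let $a,b>2$, $n,l\in\N$, $M>M_*(n,l)$ and $T>0$ be arbitrary. The functions $\ub_k^{a/2}\vb_k^{b/2}$ and $\vb_k^{b/2}$ are uniformly bounded and converge a.e. By \eqref{est} they converge weakly in $L^2(0,T;H^1(\Omega))$, which proves (ii). The first part of Lemma~\ref{LemQ}, applied to \eqref{XY} and then to \eqref{J}, yields
\[
 (X_k,Y_k)\wto(X,Y),\qquad J_k\wto J\qquad\text{in }L^2(\Omega_T).
\]
Lemma~\ref{LemBal}, applied to \eqref{balv} and \eqref{balF}, now gives (iii) and (vi) with $q=p$.

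Finally, let $\psi,\varphi\ge0$ with $\operatorname{supp}\psi\subset[0,T)$, and consider the three terms of \eqref{balF}. The term $\cL$ converges to the corresponding term of \eqref{superu}, because $F$ is bounded and continuous and $J_k\wto J$. By \eqref{coer}, Lemma~\ref{LemQ} applies to $Z_k=(X_k,Y_k)$ and the matrix of the form $\psi\varphi D_k$, so
\[
 \liminf_{k\to\infty}\iint D_k\psi\varphi\ge\iint D\psi\varphi .
\]
Since $R$ is continuous and bounded from below, Fatou's lemma gives
\[
 \liminf_{k\to\infty}\iint R_k\psi\varphi\ge\iint R(u,v)\psi\varphi .
\]
Hence \eqref{superu} holds, and the proof of Theorem~\ref{ThEx} is complete.\qed

\section{Classical solutions: proof of Theorem~\ref{ThCl}}\label{SecCl}
We treat the interior and the boundary together. Conditions (iii) and (vi) are not needed, and $\mu$ is allowed to charge $\partial\Omega$.

Fix $T_0\in(0,T)$, and choose $n$ and $l$ larger than the maxima of $u$ and $v$ on $[0,T_0]\times\Ob$. On this set $F_u(u,v)$ and $F_v(u,v)$ are continuous and strictly negative. The function
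\[
 m(t):=\|u_0\|_{L^1(\Omega)}-\|u(t)\|_{L^1(\Omega)}
\]
is continuous on $[0,T_0]$, and it is nonnegative by \eqref{mass}.

Take $\psi(t)=(1-t/\varepsilon)_+^2$ in \eqref{superv} and \eqref{superu} and let $\varepsilon\to0$. We obtain $v(0)=v_0$ and $F(u(0),v_0)\le F(u_0,v_0)$ a.e. By the choice of $n$ and $l$, the latter means that $u(0)\ge u_0$. Since $m(0)\ge0$, it follows that $u(0)=u_0$ and $m(0)=0$.

For $0<t<T_0$ define two measures on $\Ob$, with $dS$ the surface measure on $\partial\Omega$:
\begin{align*}
 \sigma_1(t)&:=\big(\partial_tu-\nabla\cdot(\nabla u-c\nabla v)\big)\,dx+(\partial_\nu u-c\,\partial_\nu v)\,dS,\\
 \sigma_2(t)&:=(\partial_tv-\Delta v+v-u)\,dx+\partial_\nu v\,dS .
\end{align*}
They depend continuously on $t$, and $\sigma_1(t)(\Ob)=-m'(t)$ by the divergence theorem. Integration by parts in \eqref{superv} shows that $\sigma_2(t)=\mu(t)$ for a.a.\ $t$. So $\sigma_2(t)$ is nonnegative and has total mass $m(t)$. Integration by parts in \eqref{superu}, together with \eqref{alg}, gives
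\[
 F_u\,\sigma_1+F_v\,\sigma_2\le0,\qquad\text{and hence}\qquad\sigma_1\ge-C\sigma_2 .
\]
Taking total masses we get $m'\le Cm$, so $m\equiv0$ by Gronwall's lemma. Thus $\sigma_2=0$. Then $\sigma_1$ is nonnegative with total mass zero, so $\sigma_1=0$ as well. The interior parts of these two identities are the differential equations in \eqref{KS}, and their boundary parts give $\partial_\nu v=\partial_\nu u=0$. Since $T_0<T$ was arbitrary, Theorem~\ref{ThCl} follows.\qed

\end{document}
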